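\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof that the typical nonexpansive mapping on an unbounded domain is not a Rakotch contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent\textbf{Abstract.} Bargetz, Reich and Thimm proved that, for two families of metrics, the Rakotch contractions form a $\sigma$-$\phi$-porous subset of the space of nonexpansive self-mappings of an unbounded hyperbolic space. We give a short proof of this theorem. It rests on one explicit perturbation, needs no gluing lemma and treats both families at once. The same tools recover their results on invariant balls, Rakotch contractivity on bounded sets, fixed points and local Lipschitz constants. For invariant balls and fixed points we also remove an extra assumption on~$\phi$.
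\end{abstract}

\section{Introduction}

A self-mapping $f$ of a metric space $(X,\rho)$ is \emph{nonexpansive} if its Lipschitz constant $\Lip f$ is at most one. Such a mapping need not have a fixed point, even if $X$ is a bounded, closed and convex subset of a Banach space. However, F.~S.~de~Blasi and J.~Myjak~\cite{BM1976,BM1989} proved that on these sets the exceptions are rare: they form a $\sigma$-porous set. The strict contractions are too few to account for this, see~\cite{BD2016,BDR2017}. An explanation was found by S.~Reich and A.~J.~Zaslavski~\cite{RZ2001}, who showed that the typical $f$ is a \emph{Rakotch contraction}. This means that
\[
  \rho(f(x),f(y))\leq \varphi_f(\rho(x,y))\,\rho(x,y)\qquad\text{for all }x\neq y,
\]
where $\varphi_f\colon(0,\infty)\to[0,1)$ is non-increasing. By a theorem of E.~Rakotch~\cite{Rakotch}, a mapping of this kind on a nonempty complete metric space has a unique fixed point, and all its sequences of iterates converge to that point.

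For unbounded domains the picture changes. The \emph{modulus of continuity}
\[
  \omega_f(t):=\sup\{\rho(f(x),f(y))\colon \rho(x,y)\leq t\}
\]
of a Rakotch contraction satisfies $\omega_f(t)\leq\max\{t/2,\varphi_f(t/2)t\}<t$ for $t>0$. F.~Strobin~\cite{Strobin} proved that on an unbounded, closed and convex subset of a Hilbert space the generic nonexpansive mapping has $\omega_f(t)=t$ for every~$t$. C.~Bargetz, S.~Reich and D.~Thimm~\cite{BRT} extended this to unbounded hyperbolic spaces and strengthened meagreness to $\sigma$-$\phi$-porosity. Building on work of Reich and Zaslavski~\cite{RZ2016}, they also showed that the typical mapping is nevertheless a Rakotch contraction on bounded sets and has a fixed point. Later D.~Ravasini~\cite{Ravasini} obtained the meagreness statement for arbitrary concave moduli, which we do not consider here.

The proofs in~\cite{BRT} and~\cite{Ravasini} construct a mapping with a large modulus of continuity in stages. A strict contraction is composed with an auxiliary mapping which collapses a distant ball, and a bump is then inserted into that ball. In~\cite{BRT} this takes four lemmas (5.1, 5.2, 5.3 and 5.5), which rely on a gluing lemma of D.~J.~Ives and D.~Preiss~\cite{IP}. A separate choice of parameters and a separate tail estimate follow for each family of metrics.

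The purpose of this note is to replace that construction by the single formula~\eqref{eq:g}. We move the \emph{values} of a $(1-\gamma)$-Lipschitz mapping by an amount controlled by a $\gamma$-Lipschitz function. The result is nonexpansive because the two constants add up to one. Moreover, the value at $x$ moves by at most $\gamma\rho(x,\theta)$, where $\theta$ is the base point. This is the error one already accepts when approximating by strict contractions, so there is no tail to estimate and all the metrics can be handled together. The proof of the main result, Theorem~\ref{thm:main}, consists of Section~\ref{sec:proof} together with Lemmas~\ref{lem:metric} and~\ref{lem:crit}(i).

Several ingredients come from earlier work. The bump along a segment appears in~\cite[Lemma~5.1]{BRT} and in M.~Dymond's article~\cite{Dymond}. The cancellation in the last estimate of Lemma~\ref{lem:key} is adapted from the Lipschitz estimates for the collapsing mappings in~\cite[Lemma~3.1]{Dymond} and~\cite[Lemma~5.3]{BRT}; see also E.~Medjic~\cite[Lemma~4.2]{Medjic}. Our proofs of Theorems~\ref{thm:ball} and~\ref{thm:bounded} are streamlined versions of those in~\cite{BRT}, and the use of separated sets in Section~\ref{sec:local} is due to Dymond. The only result we use without proof is Rakotch's theorem, in Corollary~\ref{cor:fixed}.

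\section{Preliminaries and Notation}

Open and closed balls are denoted by $B(x,r)$ and $\bar B(x,r)$, and $u^+:=\max\{u,0\}$.

\subsection{Hyperbolic spaces}

We use the definition of~\cite{BRT}. Suppose that for any two points $x,y$ of a metric space $(X,\rho)$ a metric segment $[x,y]=[y,x]$ joining them has been chosen, in such a way that $[z,w]\subset[x,y]$ whenever $z,w\in[x,y]$. For $\lambda\in[0,1]$ let $(1-\lambda)x\oplus\lambda y$ be the point of $[x,y]$ at distance $\lambda\rho(x,y)$ from~$x$. Thus
\begin{equation}\label{eq:segment}
  \rho\big((1-\lambda)x\oplus\lambda y,\,(1-\lambda')x\oplus\lambda' y\big)=|\lambda-\lambda'|\,\rho(x,y).
\end{equation}
The space is \emph{hyperbolic} if, for all $x,y,p\in X$ and $\lambda\in[0,1]$,
\begin{equation}\label{eq:hyp}
  \rho\big((1-\lambda)x\oplus\lambda p,\,(1-\lambda)y\oplus\lambda p\big)\leq(1-\lambda)\rho(x,y).
\end{equation}

From now on $X$ is an unbounded hyperbolic space, so segments of every length start at each of its points. We fix $\theta\in X$, put $|x|:=\rho(x,\theta)$ and write $\mathcal M$ for the set of nonexpansive self-mappings of~$X$. For $f\in\mathcal M$ and $\gamma\in(0,1)$ we use the standard approximation $f_\gamma(x):=(1-\gamma)f(x)\oplus\gamma f(\theta)$. By~\eqref{eq:segment} and~\eqref{eq:hyp},
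\begin{equation}\label{eq:fgamma}
  \Lip f_\gamma\leq1-\gamma\qquad\text{and}\qquad\rho(f(x),f_\gamma(x))\leq\gamma|x|.
\end{equation}

\subsection{Two families of metrics}

Let $\phi$ be a continuous, strictly increasing, positive function on $(0,1)$ or $(0,1]$ which tends to zero at zero and attains the value one. Assume that $\phi$ is concave on an interval $(0,\eta)$ with $\phi(\eta)\geq\eta$, and that $\sum_n n\phi^{-1}(1/n)<\infty$. These are conditions (C1), (C2) and (C4) of~\cite{BRT}; condition (C3) will not be needed. For $s\geq1$ let $\psi_s(u):=u^{1/s}$. With
\[
  d_n(f,g):=\sup_{|x|\leq n}\rho(f(x),g(x)),
\]
the metrics on $\mathcal M$ studied in~\cite{BRT} are
\[
  d_{\theta,\phi}(f,g):=\sum_{n=1}^\infty\phi^{-1}\Big(\frac1n\Big)\frac{d_n(f,g)}{1+d_n(f,g)}
  \qquad\text{and}\qquad
  d_{\theta,s}(f,g):=\sup_{x\in X}\frac{\rho(f(x),g(x))}{1+|x|^s}.
\]
Throughout, \emph{$(d,\psi)$ stands for either $(d_{\theta,\phi},\phi)$ or $(d_{\theta,s},\psi_s)$}, and $\mathcal M$ carries the metric~$d$. We set $C:=\sum_n n\phi^{-1}(1/n)$ in the first case and $C:=1$ in the second.

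\begin{lemma}\label{lem:metric}
  Let $f,g\in\mathcal M$.
  \begin{enumerate}[(a)]
  \item If $\rho(f(x),g(x))\leq\delta\max\{1,|x|\}$ for all $x\in X$, then $d(f,g)\leq C\delta$.
  \item For every $n\in\mathbb N$ we have $d(f,g)\geq\frac12\psi^{-1}(1/n)\min\{1,d_n(f,g)\}$.
  \item For all sufficiently small $u>0$ and all $\varepsilon\in(0,1]$ we have $\psi^{-1}(\varepsilon u)\leq\varepsilon\psi^{-1}(u)\leq\varepsilon u$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), use $d_n(f,g)\leq\delta n$ in the first case and $\max\{1,|x|\}\leq1+|x|^s$ in the second. For (b), keep only the $n$th summand in the first case and use $1+n^s\leq2n^s$ in the second. For (c), put $\eta:=1$ in the second case. In both cases $\psi^{-1}$ is convex on $(0,\psi(\eta)]$ and tends to zero at zero. Hence $\psi^{-1}(u)/u$ is non-decreasing on this interval and is bounded there by $\eta/\psi(\eta)\leq1$.
\end{proof}

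\subsection{Porosity}

A set $\mathcal A\subset\mathcal M$ is \emph{$\psi$-porous at $f$} if there is an $\alpha>0$ such that, for all sufficiently small $r>0$, the set $B(f,r)\setminus\mathcal A$ contains a ball of radius $\psi^{-1}(\alpha r)$. This is the lower porosity used in~\cite{BRT}; see also~\cite{Zajicek}. The set is \emph{$\psi$-porous} if this holds at each of its points, and \emph{$\sigma$-$\psi$-porous} if it is a countable union of $\psi$-porous sets. With the identity in place of $\psi$ we obtain \emph{porous} and \emph{$\sigma$-porous} sets. By Lemma~\ref{lem:metric}(c), porous sets are $\psi$-porous.

The next lemma reduces porosity to pointwise estimates.

\begin{lemma}\label{lem:crit}
  Let $\mathcal A\subset\mathcal M$, $f\in\mathcal M$, $K>0$ and $\varepsilon\in(0,1]$.
  \begin{enumerate}[(i)]
  \item Suppose that for every sufficiently large $n\in\mathbb N$ there is a $g\in\mathcal M$ with
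    \[
      \rho(f(x),g(x))\leq\tfrac Kn\max\{1,|x|\}\quad(x\in X)\qquad\text{and}\qquad d_n(g,h)\geq\varepsilon\quad(h\in\mathcal A).
    \]
    Then $\mathcal A$ is $\psi$-porous at $f$.
  \item Let $m\in\mathbb N$ and suppose that for every $\gamma\in(0,1)$ there is a $g\in\mathcal M$ with
    \[
      \rho(f(x),g(x))\leq K\gamma\max\{1,|x|\}\quad(x\in X)\qquad\text{and}\qquad d_m(g,h)\geq\varepsilon\gamma\quad(h\in\mathcal A).
    \]
    Then $\mathcal A$ is porous at $f$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Put $L:=CK+1$. Given a small $r>0$, choose $n$ with $r/2\leq L/n\leq r$ and take the corresponding~$g$. By Lemma~\ref{lem:metric} we have $d(f,g)\leq CK/n$ and, for $h\in\mathcal A$,
  \[
    d(g,h)\geq\tfrac\varepsilon2\,\psi^{-1}\big(\tfrac1n\big)\geq\psi^{-1}\big(\tfrac{\varepsilon}{2n}\big)\geq\psi^{-1}\big(\tfrac{\varepsilon r}{4L}\big).
  \]
  The last number is at most $1/n$, so the open ball of this radius around $g$ lies in $B(f,r)\setminus\mathcal A$.

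  (ii) Put $\beta:=\frac\varepsilon2\psi^{-1}(1/m)$. Given a small $r>0$, take $\gamma:=r/(CK+\beta)$. Parts (a) and (b) of Lemma~\ref{lem:metric} give $B(g,\beta\gamma)\subset B(f,r)\setminus\mathcal A$.
\end{proof}

\section{How contractive is the typical mapping?}

We begin with the behaviour on bounded sets, for which the mappings $f_\gamma$ suffice.

\begin{theorem}\label{thm:ball}
  The set $\mathcal A$ of all elements of $\mathcal M$ which map none of the balls $\bar B(\theta,R)$, $R>0$, into itself is $\psi$-porous.
\end{theorem}

This contains Theorems~3.1 and~3.3 of~\cite{BRT}. For the metric $d_{\theta,\phi}$, that article obtains $\phi$-porosity under a further condition~(C5), and only the weaker $\sqrt\phi$-porosity in general.

\begin{proof}
  Let $f\in\mathcal M$, $K:=1+|f(\theta)|$, $n>K$ and $g:=f_{K/n}$. Since $g(\theta)=f(\theta)$, for $|x|\leq n$ we have $|g(x)|\leq|f(\theta)|+(1-K/n)n=n-1$. Every $h\in\mathcal A$ sends some point of $\bar B(\theta,n)$ out of this ball, so $d_n(g,h)\geq1$. Now apply~\eqref{eq:fgamma} and Lemma~\ref{lem:crit}(i).
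\end{proof}

\begin{theorem}\label{thm:bounded}
  Outside a $\sigma$-porous subset of $\mathcal M$, every mapping is a Rakotch contraction on each bounded subset of~$X$.
\end{theorem}

\begin{proof}
  For $h\in\mathcal M$, a bounded set $E\subset X$ and $u>0$ put
  \[
    \varphi_{h,E}(u):=\sup\Big\{\frac{\rho(h(x),h(y))}{\rho(x,y)}\colon x,y\in E,\ \rho(x,y)\geq u\Big\},\qquad\text{where }\sup\emptyset:=0.
  \]
  Let $\mathcal G_m$ be the set of those $h$ with $\varphi_{h,\bar B(\theta,m)}(1/m)<1$. If $h$ belongs to every $\mathcal G_m$, then each $\varphi_{h,E}$ is non-increasing with values in $[0,1)$, as required. It remains to show that $\mathcal M\setminus\mathcal G_m$ is porous. Let $f\in\mathcal M$ and $\gamma\in(0,1)$. If $d_m(f_\gamma,h)<\gamma/(4m)$, then for $x,y\in\bar B(\theta,m)$ with $\rho(x,y)\geq1/m$ we have
  \[
    \rho(h(x),h(y))\leq(1-\gamma)\rho(x,y)+\tfrac{\gamma}{2m}\leq\big(1-\tfrac\gamma2\big)\rho(x,y),
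  \]
  so $h\in\mathcal G_m$. Thus Lemma~\ref{lem:crit}(ii) applies with $g=f_\gamma$, $K=1$ and $\varepsilon=1/(4m)$.
\end{proof}

\begin{corollary}\label{cor:fixed}
  Let $X$ be complete. Outside a $\sigma$-$\psi$-porous subset of $\mathcal M$, every mapping has a unique fixed point, to which all its sequences of iterates converge.
\end{corollary}

\begin{proof}
  Let $f$ lie outside the exceptional sets of the two preceding theorems. Rakotch's theorem, applied to an invariant closed ball, gives a fixed point~$\xi$. Every closed ball centred at $\xi$ is then invariant, and Rakotch's theorem applied to these balls gives the rest.
\end{proof}

We turn to the behaviour on the whole space. For $t>0$ and $\mu\in(0,1)$ let
\[
  \mathcal N_{\mu,t}:=\{f\in\mathcal M\colon\omega_f(t)\leq\mu t\}.
\]
The main result, which comprises Theorems~3.9 and~3.10 of~\cite{BRT}, is the following.

\begin{theorem}\label{thm:main}
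  Each set $\mathcal N_{\mu,t}$ is $\phi$-porous in $(\mathcal M,d_{\theta,\phi})$ and $\psi_s$-porous in $(\mathcal M,d_{\theta,s})$.
\end{theorem}

We postpone its proof to Section~\ref{sec:proof} and first draw the conclusion for Rakotch contractions.

\begin{corollary}\label{cor:main}
  The mappings $f\in\mathcal M$ with $\omega_f(t)<t$ for some $t>0$ form a $\sigma$-$\psi$-porous set. In particular, so do the Rakotch contractions.
\end{corollary}

\begin{proof}
  If $\omega_f(t)<t$, choose a rational $q$ with $\omega_f(t)<q<t$. Then $\omega_f(q)\leq\omega_f(t)<q$, so $f\in\mathcal N_{\mu,q}$ for some rational $\mu\in(0,1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The following lemma contains all the geometry we need.

\begin{lemma}\label{lem:key}
  Let $\gamma\in(0,1)$, $t>0$ and $z\in X$, and let $F\colon X\to X$ satisfy $\Lip F\leq1-\gamma$. Then there is a $g\in\mathcal M$ such that
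  \begin{enumerate}[(i)]
  \item $\rho(g(x),F(x))\leq(t-\gamma\rho(x,z))^+$ for all $x\in X$;
  \item $\rho(g(x),g(z))=\rho(x,z)$ for all $x\in\bar B(z,t)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $p:=F(z)$, $D:=\bar B(z,t)$,
  \[
    a(x):=(1-\gamma)\rho(x,z)\qquad\text{and}\qquad b(x):=(t-\gamma\rho(x,z))^+.
  \]
  Then $\Lip a\leq1-\gamma$, $\Lip b\leq\gamma$ and $\rho(F(x),p)\leq a(x)$. On $D$ we have $b(x)-a(x)=t-\rho(x,z)\in[0,t]$, while outside $D$ we have $\lambda_x:=b(x)/a(x)\in[0,1)$. Choose an isometric embedding $c\colon[0,t]\to X$ with $c(0)=p$ and define
  \begin{equation}\label{eq:g}
    g(x):=\begin{cases}
      c\big(b(x)-a(x)\big)&\text{if }x\in D,\\
      (1-\lambda_x)F(x)\oplus\lambda_x p&\text{if }x\notin D.
    \end{cases}
  \end{equation}
  In words, $F(x)$ is pulled towards $p$, and any surplus of $b$ over $a$ is spent on travelling along~$c$.

  For $x,y\in D$ we have $\rho(g(x),g(y))=|\rho(x,z)-\rho(y,z)|$. This proves (ii) and shows that $g$ is nonexpansive on~$D$. The distance $\rho(g(x),F(x))$ is at most $(b(x)-a(x))+a(x)$ for $x\in D$ and at most $\lambda_xa(x)$ for $x\notin D$. Both bounds equal $b(x)$, which proves~(i).

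  If $x\in D$ and $y\notin D$, the triangle inequality at $p$ gives
  \[
    \rho(g(x),g(y))\leq\big(b(x)-a(x)\big)+\big(a(y)-b(y)\big)\leq(\Lip a+\Lip b)\,\rho(x,y)\leq\rho(x,y).
  \]
  If $x,y\notin D$, we pass through the point $(1-\lambda_x)F(y)\oplus\lambda_xp$ and use~\eqref{eq:hyp} and~\eqref{eq:segment}:
  \begin{align*}
    \rho(g(x),g(y))&\leq(1-\lambda_x)\rho(F(x),F(y))+|\lambda_x-\lambda_y|\,a(y)\\
    &=(1-\lambda_x)\rho(F(x),F(y))+\big|\lambda_x\big(a(y)-a(x)\big)+b(x)-b(y)\big|\\
    &\leq\big((1-\lambda_x)(1-\gamma)+\lambda_x(1-\gamma)+\gamma\big)\rho(x,y)=\rho(x,y).\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $f\in\mathcal M$ and let $n>t$ be an integer. Put $\gamma:=t/n$, choose $z\in X$ with $|z|=n$ and apply Lemma~\ref{lem:key} to $F=f_\gamma$. Since $t-\gamma\rho(x,z)=\gamma(|z|-\rho(x,z))\leq\gamma|x|$, property~(i) and~\eqref{eq:fgamma} yield
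  \begin{equation}\label{eq:close}
    \rho(f(x),g(x))\leq\frac{2t}{n}\,|x|\qquad\text{for all }x\in X.
  \end{equation}
  Let $y$ be the point of $[\theta,z]$ at distance $t$ from~$z$. By property~(ii), every $h\in\mathcal N_{\mu,t}$ satisfies
  \[
    t=\rho(g(y),g(z))\leq\rho(h(y),h(z))+2d_n(g,h)\leq\mu t+2d_n(g,h).
  \]
  Hence Lemma~\ref{lem:crit}(i) applies with $K=2t$ and $\varepsilon=\min\{1,(1-\mu)t/2\}$.
\end{proof}

\section{Two further applications}

\subsection{The local Lipschitz constant}\label{sec:local}

For $f\in\mathcal M$ and $x\in X$ let $\Lip(f,x):=\limsup_{y\to x}\rho(f(x),f(y))/\rho(x,y)$. Applying Lemma~\ref{lem:key} at many points simultaneously, we recover Theorem~6.1 of~\cite{BRT}.

\begin{theorem}
  There is a set $\mathcal N\subset\mathcal M$, which is $\sigma$-porous for each of the metrics $d_{\theta,\phi}$ and $d_{\theta,s}$, such that $\{x\in X\colon\Lip(f,x)=1\}$ is residual in $X$ whenever $f\in\mathcal M\setminus\mathcal N$.
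\end{theorem}

\begin{proof}
  For $j\in\mathbb N$ the sets
  \[
    U_j(f):=\big\{x\in X\colon\rho(f(x),f(y))>(1-\tfrac1j)\rho(x,y)\text{ for some }y\in B(x,\tfrac1j)\big\}
  \]
  are open and decrease with $j$, and $\Lip(f,x)=1$ on their intersection. By Zorn's lemma there is a maximal set $\Gamma_j\subset X$ whose points have mutual distances at least $2/j$. Put
  \[
    \mathcal A_j:=\{f\in\mathcal M\colon\Gamma_j\cap\bar B(\theta,j)\not\subset U_j(f)\}\qquad\text{and}\qquad\mathcal N:=\bigcup_{j}\mathcal A_j.
  \]
  If $f\notin\mathcal N$, then $U_j(f)$ contains $\Gamma_i\cap\bar B(\theta,i)$ for all $i\geq j$, so it is dense by the maximality of the sets~$\Gamma_i$. It therefore suffices to show that each $\mathcal A_j$ is porous.

  Let $f\in\mathcal M$, $\gamma\in(0,1)$ and $t:=\gamma/j$. For $z\in\Gamma_j$ let $g_z$ be given by Lemma~\ref{lem:key} with $F=f_\gamma$. The balls $B_z:=B(z,1/j)$ are disjoint, and $g_z=f_\gamma$ outside $B_z$. Define $g:=g_z$ on each $B_z$ and $g:=f_\gamma$ elsewhere. At any two points $x,y$ the mapping $g$ agrees with a single $g_z$, unless $x\in B_z$ and $y\in B_w$ with $z\neq w$. In that case
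  \[
    \rho(g(x),g(y))\leq(1-\gamma)\rho(x,y)+\gamma\big(\tfrac2j-\rho(x,z)-\rho(y,w)\big)\leq\rho(x,y),
  \]
  because $2/j\leq\rho(z,w)$. Thus $g\in\mathcal M$, and $\rho(f(x),g(x))\leq\gamma|x|+t\leq2\gamma\max\{1,|x|\}$.

  Given $h\in\mathcal A_j$, pick $z\in\Gamma_j\cap\bar B(\theta,j)$ outside $U_j(h)$ and a point $y$ with $\rho(y,z)=t$. Then
  \[
    t=\rho(g(y),g(z))\leq(1-\tfrac1j)t+2d_{j+1}(g,h),
  \]
  so Lemma~\ref{lem:crit}(ii) applies with $K=2$, $m=j+1$ and $\varepsilon=1/(2j^2)$.
\end{proof}

\subsection{The topology of pointwise convergence}

For separable $X$, where this topology on $\mathcal M$ is metrisable, the next statement is proved in~\cite[Section~6.2]{BRT}.

\begin{theorem}
  In the topology of pointwise convergence, each $\mathcal N_{\mu,t}$ is nowhere dense in~$\mathcal M$. Consequently, the set of Rakotch contractions is meagre.
\end{theorem}

\begin{proof}
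  The set $\mathcal N_{\mu,t}$ is closed, being defined by the closed conditions $\rho(f(x),f(y))\leq\mu t$ for $\rho(x,y)\leq t$. The mappings $g$ from the proof of Theorem~\ref{thm:main} lie outside it, and by~\eqref{eq:close} they converge pointwise to the arbitrary mapping $f$ as $n\to\infty$. The second claim follows as in Corollary~\ref{cor:main}.
\end{proof}

\end{document}
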